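\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\boldsymbol A}
\newcommand{\B}{\boldsymbol B}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\hh}{\mathcal H^{N-1}}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Conv}{\mathcal A(u)}
\newcommand{\Frel}{\overline{\mathcal F^\varphi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
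\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title[Relaxation of nonlinear pairings]{On the relaxation of nonlinear pairings\\ for arbitrary Carath\'eodory fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence-measure fields, functions of bounded variation, pairing measures, relaxation, $\Gamma$-convergence}
\subjclass[2020]{49J45, 26B30, 49Q15}

\begin{abstract}
We compute the relaxation in $BV$ of $\int\varphi\,\boldsymbol b(x,u)\cdot\nabla u\,dx$, along sequences with controlled precise values, for every bounded Carath\'eodory field $\boldsymbol b$, every bounded weight $\varphi$ with compact support, and scalar or vector-valued $u$. Nothing is assumed on the divergence of $\boldsymbol b$. The relaxed functional is identically $-\infty$ unless $\varphi\boldsymbol b$ has a primitive in $u$ whose divergences are bounded from above by a measure, locally uniformly in $u$. In that case it is given by an explicit pairing. This is the optimal form of a theorem of Crasta, De Cicco and Malusa. We also study their conjecture on $\int|\boldsymbol b(x,u)\cdot\nabla u|\,dx$. It fails for a planar divergence-free field. However, in every dimension a suitable regularization of the field yields an explicit $\Gamma$-limit, which for linear pairings is the conjectured functional.
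\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^N$ be open. If $\B(x,t)$ is a smooth vector field, $\bb=\partial_t\B$, and $u$ is a smooth function, then
\begin{equation}\label{f:chain}
\bb(x,u)\cdot\nabla u=\Div(\B(x,u))-(\Div_x\B)(x,u).
\end{equation}
When the field is irregular in $x$ and $u$ only has bounded variation, a measure that takes the place of the left-hand side is called a \emph{pairing}. A variational way to single out such a measure is to start from
\begin{equation}\label{f:F}
\F^\varphi(v):=\int_\Omega\varphi\,\bb(x,v)\cdot\nabla v\,dx,\qquad v\in W^{1,1}\cap L^\infty,
\end{equation}
and to compute, for $u\in BV\cap L^\infty$,
\begin{equation}\label{f:rel}
\Frel(u):=\inf\Big\{\liminf_{n\to\infty}\F^\varphi(u_n):\ u_n\in W^{1,1}\cap L^\infty,\ (u_n)\in\Conv\Big\}.
\end{equation}
Here $\Conv$ consists of the bounded sequences that converge to $u$ in $L^1$ and whose precise values accumulate between the one-sided limits of $u$ (Definition~\ref{d:conv}).

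\smallskip\noindent
\emph{Aim of the paper.}
We determine exactly for which fields this procedure gives a finite result, and we compute the result in all cases. The only standing assumptions are that $\bb$ is bounded, measurable in $x$ and continuous in $t$. We then turn to the functional
\[
\G_{\bb}(v):=\int_\Omega|\bb(x,v)\cdot\nabla v|\,dx
\]
and to its relation with the total variation of the pairing.

\smallskip\noindent
\emph{Earlier work on pairings.}
The linear pairing, which corresponds to $\bb(x,t)=\A(x)$ with $\A$ a bounded divergence-measure field, goes back to Anzellotti \cite{Anz} and Chen and Frid \cite{CF}. Its lower semicontinuous versions were found in \cite{CDM}. Chain rules for fields depending on $t$ are a basic tool in extensions of Serrin's semicontinuity theorem \cite{Ser}. De Cicco and Leoni \cite{DL} treated fields with integrable divergence, and \cite{ACDD} treats vector-valued $u$ when the dependence on $x$ is of class $BV$. Crasta and De Cicco introduced a nonlinear pairing in \cite{CD4}. In \cite{CD5} they identified it with a weak$^*$ relaxation of \eqref{f:F}, for fields that are uniformly Lipschitz in $t$ and whose divergence is a function.

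The closest work is the paper \cite{S} of Crasta, De Cicco and Malusa. There $u$ is scalar and, with $\bb_t:=\bb(\cdot,t)$, the assumptions are:
\begin{itemize}
\item[(b1)] $\bb$ is bounded and Borel;
\item[(b2)] $\bb(x,\cdot)$ is continuous for a.e.\ $x$;
\item[(b3)] $\Div\bb_t$ is a finite measure for every $t$;
\item[(b4)] $\sigma:=\bigvee_{t}|\Div\bb_t|$ is a Radon measure.
\end{itemize}
The primitive $\B_t=\int_0^t\bb_s\,ds$ then satisfies $\Div\B_t=F(\cdot,t)\sigma$, where $F$ is $1$-Lipschitz in $t$. For $0\le\varphi\in C^1_c(\Omega)$, \cite[Theorem~9.1]{S} gives $\Frel(u)=\int\varphi\,d(\bb(\cdot,u),Du)_L$, where
\begin{equation}\label{f:old}
(\bb(\cdot,u),Du)_L=\Div(\B(x,u))-\Big(\max_{u^-\le t\le u^+}F(x,t)\Big)\sigma .
\end{equation}
Replacing the maximum point by any Borel selection of $[u^-,u^+]$ gives the $\lambda$-pairings of \cite{S}. The one with the least total variation is denoted by $(\bb(\cdot,u),Du)_V$. It is conjectured in \cite[Section~9]{S} that the relaxation of $\G_{\bb}$ is $|(\bb(\cdot,u),Du)_V|(\Omega)$.

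\smallskip\noindent
\emph{Description of the results.}
We drop (b3) and (b4), and we let $u$ take values in $\R^m$. The relevant condition turns out to be
\begin{equation}\tag{H}
\bb=\nabla_t\B\quad\text{with}\quad \B_0=0,\qquad \Div\B_t\le\sigma_M\quad\text{for }|t|\le M,
\end{equation}
where $\sigma_M$ is a Radon measure for each $M>0$. It concerns the primitive rather than $\bb$, and it is one-sided. Our main result is the following dichotomy.
\begin{itemize}
\item If $\bb$ satisfies (H), then $\Div(\B(x,u))$ is a measure for every bounded $BV$ map $u$. For $0\le\varphi\in C_c^1(\Omega)$ we have $\Frel(u)=\int\varphi\,d(\bb(\cdot,u),Du)_L$. The pairing has the form \eqref{f:old}, with $F$ replaced by an upper semicontinuous envelope $\widehat F$ (Theorems~\ref{t:lsc} and~\ref{t:relax}).
\item If $\varphi$ is a bounded Borel function with compact support and $\varphi\bb$ does not satisfy (H), then $\Frel(u)=-\infty$ for every $u$ (Theorem~\ref{t:nec}).
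\end{itemize}
Since the weight can be absorbed into the field, this determines $\Frel(u)$ for all $\bb$, $\varphi$ and $u$ (Corollary~\ref{c:all}). Both the envelope and the one-sided form of (H) are needed (Example~\ref{e:one}).

Under (H) the density $F$ may be discontinuous in $t$ and may have no integrable lower bound, so the recovery sequences of \cite{S} no longer suffice. We correct them with a gluing lemma, which also proves the necessity of (H).

For $\G_{\bb}$ we prove two results under (b1)--(b4). First, the conjecture fails already for $N=2$ and $\sigma=0$. We construct a field whose normal traces on $J_u$ all vanish, for a characteristic function $u$ that cannot be approximated with small energy (Proposition~\ref{p:counter}). Second, an explicit formula holds once the field is regularized. Every $\bb$ has smooth approximations $\bb^n$, independent of $u$, such that $\G_{\bb^n}$ $\Gamma$-converges in $L^1$ to
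\[
\V(u)=\int_\R\big|(\bb_t,D\chi_{\{u>t\}})_V\big|(\Omega)\,dt ,
\]
and no regularization gives a smaller limit (Theorem~\ref{t:gamma}). For $\bb=\A(x)$ this is the conjectured functional $|(\A,Du)_V|(\Omega)$. We do not identify the relaxation of $\G_{\bb}$ for a fixed field. The counterexample shows that the traces on the level sets of $u$ do not determine it.

\smallskip\noindent
\emph{Plan of the paper.}
Section~\ref{s:prel} fixes the notation. Section~\ref{s:ass} states the assumptions and proves the gluing lemma. The pairing is constructed in Section~\ref{s:pair}, and the dichotomy is proved in Section~\ref{s:relax}. Section~\ref{s:tv} deals with $\G_{\bb}$.

\section{Notation and preliminaries}\label{s:prel}

Our general reference is \cite{AFP}. Throughout, $N\ge2$ and $m\ge1$. Radon measures are locally finite and may be signed. Recall that a distribution bounded from above by a Radon measure is itself a Radon measure. We write $BV_b$ and $W^{1,1}_b$ for the spaces of bounded maps in $BV(\Omega;\R^m)$ and $W^{1,1}(\Omega;\R^m)$.

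We fix a radial mollifier $\rho$ with $\{\rho>0\}=B_1$, and set $\rho_r=r^{-N}\rho(\cdot/r)$. Functions on $\Omega$ are extended by zero. The function
\[
\Theta(s):=\int_{\{y_1<s\}}\rho(y)\,dy
\]
is a homeomorphism of $[-1,1]$ onto $[0,1]$, and $\Theta(-s)=1-\Theta(s)$. Let $\mathcal X$ be the set of all $X\in C_c^\infty(\Omega;\R^N)$ with $|X|\le1$. For $X\in\mathcal X$ we put
\[
T_{r,X}f(x):=(f*\rho_r)(x+rX(x)),\qquad O_rf(x):=r^{-N}\int_{B_{2r}}|f(x+y)-f(x)|\,dy,
\]
so that
\begin{equation}\label{f:osc}
|T_{r,X}f-f|\le\|\rho\|_\infty\,O_rf .
\end{equation}

\subsection{Functions of bounded variation}
For $u\in BV_b$, let $\widetilde u$ be the approximate limit, defined outside $S_u$. On the jump set $J_u$, let $u^i,u^e$ be the one-sided limits, with the normal $\nu_u$ pointing to the side of $u^i$. We set
\[
I_u(x):=\{\widetilde u(x)\}\quad\text{if }x\notin S_u,\qquad I_u(x):=[u^e(x),u^i(x)]\quad\text{if }x\in J_u,
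\]
where brackets denote a segment in $\R^m$. This defines $I_u$ at $\hh$-a.e.\ point.

\begin{definition}\label{d:conv}
Let $u_n,u\in BV_b$. We write $(u_n)\in\Conv$ if
\begin{itemize}
\item[(i)] $u_n\to u$ in $L^1$ and $\sup_n\|u_n\|_\infty<\infty$;
\item[(ii)] $\max_{t\in I_{u_n}(x)}\dist(t,I_u(x))\to0$ for $\hh$-a.e.\ $x\in\Omega$.
\end{itemize}
\end{definition}

For $m=1$, condition (ii) reads $u^-\le\liminf u_n^-\le\limsup u_n^+\le u^+$. The class used in \cite{S} refers to the measure in (b4), which is not available here. When it is available, the two classes give the same relaxation (Remark~\ref{r:compare}).

The next lemma is a vector-valued variant of the $\lambda$-approximation of Comi and Leonardi \cite{CL}.

\begin{lemma}\label{l:shift}
Let $u\in BV_b$.
\begin{itemize}
\item[(a)] The maps $T_{r,X}u$ are smooth, belong to $W_b^{1,1}$, and are bounded by $\|u\|_\infty$. If $r_n\to0$, then $(T_{r_n,X_n}u)\in\Conv$ for every choice of $X_n\in\mathcal X$.
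\item[(b)] Let $\sigma\ge0$ be a Radon measure vanishing on $\hh$-null sets, and let $\widehat u$ be a Borel selection of $I_u$. Then there are $X_n\in\mathcal X$ such that $T_{1/n,X_n}u\to\widehat u$ $\sigma$-a.e.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion holds because $u*\rho_r\in W^{1,1}(\R^N;\R^m)$ and $X$ has compact support. Convergence in $L^1$ follows from \eqref{f:osc}. By the definition of approximate limits, as $r\to0$ we have, uniformly in $|z|\le1$,
\begin{equation}\label{f:blow}
(u*\rho_r)(x+rz)\to
\begin{cases}
\widetilde u(x),&x\notin S_u,\\
u^e(x)+\Theta(z\cdot\nu_u(x))\,(u^i(x)-u^e(x)),&x\in J_u .
\end{cases}
\end{equation}
This proves (a). For (b), write $\widehat u=u^e+\lambda(u^i-u^e)$ on $J_u$. Put $X=\Theta^{-1}(\lambda)\nu_u$ on $J_u$ and $X=0$ elsewhere. This Borel field is the $\sigma$-a.e.\ limit of a sequence in $\mathcal X$, and \eqref{f:blow} gives the claim.
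\end{proof}

\subsection{Divergence-measure fields}
We denote by $\DM(\Omega)$ the space of bounded fields whose divergence is a finite measure. We use the following known facts, for which see \cite{CF,ACM} and \cite[Section~2.3 and Proposition~4.6]{S}.

If the divergence of a bounded field is a Radon measure, then its total variation vanishes on $\hh$-null sets. A field $\A\in\DM(\Omega)$ has normal traces $\gamma^i,\gamma^e$ on every countably $\hh$-rectifiable set $\Gamma$ oriented by a normal $\nu$. They are bounded by $\|\A\|_\infty$, and
\begin{equation}\label{f:jump}
\Div\A\res\Gamma=(\gamma^i-\gamma^e)\,\hh\res\Gamma .
\end{equation}
The traces on two such sets agree a.e.\ on the part of their intersection where the orientations agree. Reversing $\nu$ turns $(\gamma^i,\gamma^e)$ into $(-\gamma^e,-\gamma^i)$.

Reduced boundaries are taken inside $\Omega$ and oriented by the inward normal. If $E$ has finite perimeter in $\Omega$, then $\chi_E\A\in\DM(\Omega)$ and
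\begin{equation}\label{f:prod}
\Div(\chi_E\A)\res\partial^*E=\gamma^i\,\hh\res\partial^*E .
\end{equation}
If $E\Subset\Omega$ is open and of class $C^1$, then
\begin{equation}\label{f:GG}
\int_{\partial E}g\,\gamma^i\,d\hh=-\int_E\A\cdot\nabla g\,dx-\int_Eg\,d\Div\A\qquad\forall g\in C^1(\R^N).
\end{equation}

\section{Assumptions on the vector fields and a gluing lemma}\label{s:ass}

By a \emph{Carath\'eodory field} we mean a Borel map $\bb\colon\Omega\times\R^m\to\R^{N\times m}$ that is bounded on $\Omega\times\{|t|\le M\}$ for every $M$, and is continuous in $t$ for a.e.\ $x$. We write
\[
\bb(x,v)\cdot\nabla v:=\sum_{k=1}^N\sum_{l=1}^m b_{kl}(x,v)\,\partial_kv_l .
\]
Then \eqref{f:F} and \eqref{f:rel} make sense for every bounded Borel function $\varphi$ with compact support in $\Omega$.

\begin{definition}\label{d:H}
A Carath\'eodory field satisfies {\rm(H)} if the following two conditions hold.
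\begin{itemize}
\item[(H1)] For a.e.\ $x$ we have $\bb(x,\cdot)=\nabla_t\B(x,\cdot)$, where $\B(x,t):=\int_0^1\bb(x,\tau t)\,t\,d\tau$.
\item[(H2)] For every $M>0$ there is a Radon measure $\sigma_M\ge0$ such that the distributions $\mu_t:=\Div\B(\cdot,t)$ satisfy $\mu_t\le\sigma_M$ for all $|t|\le M$.
\end{itemize}
\end{definition}

\begin{remark}
For $m=1$, condition (H1) is automatic, and (b1)--(b4) give (H2) with $\sigma_M=M\sigma$. The converse fails even for $\B$ of class $C^1$. Indeed, let $g$ be bounded, continuous, and of infinite variation on every interval. Then $\bb(x,t)=g(x_1+t)e_1$ satisfies (H), but $\Div\bb_t$ is not a measure for any $t$.
\end{remark}

Assume (H1). In view of \eqref{f:chain}, for $v\in C^1(\Omega;\R^m)$ the role of $(\Div_x\B)(x,v)$ is played by the distribution $\mu[v]:=\Div(\B(x,v))-\bb(x,v)\cdot\nabla v$. Thus $\mu[t]=\mu_t$ for constants, and
\begin{equation}\label{f:parts}
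\F^\varphi(v)=-\int_\Omega\B(x,v)\cdot\nabla\varphi\,dx-\langle\mu[v],\varphi\rangle\qquad\forall\varphi\in C^1_c(\Omega).
\end{equation}
The following lemma says that constants can be inserted into $v$ at no cost for the transition layers. As in De Giorgi's slicing method, we average over the position of the layers. No regularity in $x$ is used.

\begin{lemma}[Gluing]\label{l:glue}
Assume {\rm(H1)}. Let $v\in C^1(\Omega;\R^m)$, $\varphi\in C_c^1(\Omega)$, $t_1,\dots,t_k\in\R^m$ and $\delta>0$. Let $\zeta_1,\dots,\zeta_k\in C_c^1(\Omega;[0,1])$ have disjoint supports, and set $\zeta=\sum_j\zeta_j$. Then there is $w\in C^1(\Omega;\R^m)$ such that $w=v$ on $\{\zeta=0\}$, $w(x)\in[v(x),t_j]$ on $\spt\zeta_j$, and
\begin{equation}\label{f:glue}
\langle\mu[w],\varphi\rangle\ge\langle\mu[v],(1-\zeta)\varphi\rangle+\sum_{j=1}^k\langle\mu_{t_j},\zeta_j\varphi\rangle-\delta .
\end{equation}
\end{lemma}

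\begin{proof}
Choose $\bar v\in C^1(\Omega;\R^m)$ equal to $t_j$ near $\spt\zeta_j$. Choose $h\in C^1(\R;[0,1])$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. For $\eps>0$ and $s\in[0,1]$ set
\[
\eta_s:=h\Big(\frac{\zeta-s}{\eps}\Big),\qquad w_s:=v+\eta_s(\bar v-v).
\]
Each $w_s$ has the first two required properties. Write
\[
P(w):=\B(x,w)\cdot\nabla\varphi+\varphi\,\bb(x,w)\cdot\nabla w,
\]
so that $\langle\mu[w],\varphi\rangle=-\int P(w)\,dx$. Since $\nabla\eta_s=-\partial_s\eta_s\,\nabla\zeta$, condition (H1) gives
\[
P(w_s)=\B(x,w_s)\cdot\nabla\varphi+\varphi\,\bb(x,w_s)\cdot\big[(1-\eta_s)\nabla v+\eta_s\nabla\bar v\big]-\varphi\,\partial_s\big[\B(x,w_s)\big]\cdot\nabla\zeta .
\]
We integrate in $s$ and let $\eps\to0$. In the first two terms we use $\eta_s\to\chi_{\{\zeta>s\}}$. In the last one we use that $w_1=v$, that $w_0\to\bar v$ on $\{\zeta>0\}$, and that $\nabla\zeta=0$ on $\{\zeta=0\}$. We obtain, boundedly and for a.e.\ $x$,
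\[
\int_0^1P(w_s)\,ds\to(1-\zeta)P(v)+\zeta P(\bar v)+\varphi\big[\B(x,\bar v)-\B(x,v)\big]\cdot\nabla\zeta .
\]
Integrating in $x$, we get
\[
\lim_{\eps\to0}\int_0^1\langle\mu[w_s],\varphi\rangle\,ds=\langle\mu[v],(1-\zeta)\varphi\rangle+\langle\mu[\bar v],\zeta\varphi\rangle .
\]
The last term equals $\sum_j\langle\mu_{t_j},\zeta_j\varphi\rangle$. Hence $w=w_s$ satisfies \eqref{f:glue} for some $\eps$ and $s$.
\end{proof}

\section{Definition and semicontinuity of the pairing}\label{s:pair}

In this section $\bb$ satisfies (H), so every $\mu_t$ is a Radon measure. Fix a Radon measure $\sigma\ge0$ that vanishes on $\hh$-null sets and satisfies $|\mu_q|\ll\sigma$ for all $q\in\Q^m$. For instance, restrict the measures $|\mu_q|$ to the sets of a compact exhaustion of $\Omega$, and add the restrictions with small positive weights.

For $q\in\Q^m$, write $\mu_q=F(\cdot,q)\sigma$ with $F(\cdot,q)$ Borel and real-valued, and $F(\cdot,0)=0$. For a nonempty compact set $I\subset\R^m$ and $0<\delta\le1$, define
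\begin{equation}\label{f:Fhat}
\begin{gathered}
F_\delta(x,I):=\sup\{F(x,q):\ q\in\Q^m,\ \dist(q,I)<\delta\},\\
\widehat F(x,I):=\inf_{0<\delta\le1}F_\delta(x,I).
\end{gathered}
\end{equation}
We write $t$ in place of $\{t\}$. The function $\widehat F(x,\cdot)$ is upper semicontinuous on $\R^m$, and by compactness $\widehat F(x,I)=\max_{t\in I}\widehat F(x,t)$.

There are functions $g_{M,\delta},G_M\in L^1_{\rm loc}(\Omega;\sigma)$ such that
\begin{equation}\label{f:bounds}
g_{M,\delta}(x)\le F_\delta(x,I)\le G_M(x)\qquad\text{whenever }I\subseteq\{|t|\le M\}.
\end{equation}
For $g_{M,\delta}$, take the minimum of $F(\cdot,q)$ over a finite set of rational points that meets every ball $B_\delta(t)$ with $|t|\le M$. For $G_M$, take $\sup_{|q|\le M+1}F(\cdot,q)$, which satisfies $0\le G_M\sigma\le\sigma_{M+1}$ by (H2) and monotone convergence.

\begin{definition}\label{d:pair}
For $u\in BV_b$ we set
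\[
(\bb(\cdot,u),Du)_L:=\Div(\B(x,u))-\widehat F(x,I_u(x))\,\sigma .
\]
\end{definition}

Under (b1)--(b4) we may take the measure $\sigma$ of (b4), and we recover \eqref{f:old}. In general we must still show that both terms are Radon measures. Until then we work with
\[
\PP^\varphi(u):=-\int_\Omega\B(x,u)\cdot\nabla\varphi\,dx-\int_\Omega\varphi\,\widehat F(x,I_u)\,d\sigma,\qquad 0\le\varphi\in C_c^1(\Omega),
\]
which is well defined in $(-\infty,+\infty]$ by \eqref{f:bounds}.

\begin{lemma}\label{l:smooth}
Let $v\in C^1(\Omega;\R^m)$ be bounded. Then $\mu[v]\le F_\delta(x,v(x))\,\sigma$ for every $\delta\in(0,1]$. In particular, $\mu[v]$ is a Radon measure.
\end{lemma}

\begin{proof}
Let $|v|\le M$, and let $\B^\eps,\bb^\eps$ be the convolutions of $\B,\bb$ with $\rho_\eps$ in $x$. The map $x\mapsto\bb(x,\cdot)$ is bounded and measurable with values in the separable Banach space of continuous functions on $\{|t|\le M\}$. Hence $\sup_{|t|\le M}|\bb^\eps-\bb|\to0$ in $L^1_{\rm loc}(\Omega)$, and the same holds for $\B$. Since $\B^\eps$ is of class $C^1$, the classical chain rule shows that
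\[
(\Div_x\B^\eps)(x,v(x))\to\mu[v]\qquad\text{in the sense of distributions.}
\]
Fix a compact set $K\subset\Omega$. For small $\eps$ we have $|v(y)-v(x)|<\delta/2$ whenever $x\in K$ and $|y-x|\le\eps$. Thus, for $x\in K$ and rational $q$ with $|q-v(x)|<\delta/2$,
\[
\Div_x\B^\eps(x,q)=\int\rho_\eps(x-y)F(y,q)\,d\sigma(y)\le\int\rho_\eps(x-y)F_\delta(y,v(y))\,d\sigma(y).
\]
Let $q\to v(x)$, and then let $\eps\to0$.
\end{proof}

Part (a) of the next theorem follows the argument of \cite[Theorem~8.8]{S}.

\begin{theorem}\label{t:lsc}
Let $\bb$ satisfy {\rm(H)}, let $u\in BV_b$, and let $0\le\varphi\in C_c^1(\Omega)$.
\begin{itemize}
\item[(a)] If $(u_n)\in\Conv$, then $\PP^\varphi(u)\le\liminf_n\PP^\varphi(u_n)$. It is enough that condition {\rm(ii)} of Definition~\ref{d:conv} holds $\sigma$-a.e.
\item[(b)] If $u\in W^{1,1}_b$, then $\PP^\varphi(u)\le\F^\varphi(u)$.
\item[(c)] Both terms in Definition~\ref{d:pair} are Radon measures, and
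\[
(\bb(\cdot,u),Du)_L\le C\,|Du|,\qquad C:=\sup\{|\bb(x,t)|:\ x\in\Omega,\ |t|\le\|u\|_\infty\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $\B(x,u_n)\to\B(x,u)$ in $L^1$. At a point where (ii) holds, for each $\delta$ we eventually have $\widehat F(x,I_{u_n})\le F_\delta(x,I_u)$. Hence $\limsup_n\widehat F(x,I_{u_n})\le\widehat F(x,I_u)$ $\sigma$-a.e. Fatou's lemma applies by the upper bound in \eqref{f:bounds}.

(b), (c) Let $u_n=u*\rho_{1/n}$, so that $(u_n)\in\Conv$ by Lemma~\ref{l:shift}. Lemma~\ref{l:smooth}, \eqref{f:parts} and monotone convergence as $\delta\to0$ give $\PP^\varphi(u_n)\le\F^\varphi(u_n)$. By (a),
\begin{equation}\label{f:upper}
\PP^\varphi(u)\le\liminf_{n\to\infty}\F^\varphi(u_n)\le C\int_\Omega\varphi\,d|Du| .
\end{equation}
If $u\in W_b^{1,1}$, then $u_n\to u$ a.e.\ and $\nabla u_n\to\nabla u$ in $L^1_{\rm loc}$. So $\F^\varphi(u_n)\to\F^\varphi(u)$, which proves (b).

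In general, \eqref{f:upper} shows that $\PP^\varphi(u)$ is finite for every $\varphi\ge0$. Therefore $\widehat F(\cdot,I_u)\in L^1_{\rm loc}(\Omega;\sigma)$. Now \eqref{f:upper} reads $\Div(\B(x,u))\le\widehat F(x,I_u)\sigma+C|Du|$, and (c) follows.
\end{proof}

\section{The pairing as a relaxed functional}\label{s:relax}

\begin{theorem}[Relaxation formula]\label{t:relax}
Let $\bb$ be a Carath\'eodory field satisfying {\rm(H)}. Then, for every $u\in BV_b$ and every $0\le\varphi\in C_c^1(\Omega)$,
\[
\Frel(u)=\int_\Omega\varphi\,d(\bb(\cdot,u),Du)_L .
\]
The infimum in \eqref{f:rel} is attained by a sequence of $C^1$ maps. In particular, the pairing does not depend on the choice of $\sigma$.
\end{theorem}

\begin{proof}
The right-hand side is $\PP^\varphi(u)$, and Theorem~\ref{t:lsc}(a),(b) gives $\Frel(u)\ge\PP^\varphi(u)$. To construct a recovery sequence, fix an open set $\Omega'$ with $K:=\spt\varphi\subset\Omega'\Subset\Omega$, and fix $\delta\in(0,1]$.

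\emph{Step 1: choice of the values on the jump set.} Take an integer $p>8\|u\|_\infty/\delta$. Among the $p+1$ equally spaced points of $I_u(x)$, let $\widehat u(x)$ be the first that maximizes $F_{\delta/2}(x,\cdot)$. This is a Borel selection of $I_u$, and
\[
F_{\delta/2}(x,\widehat u)\ge F_{\delta/4}(x,I_u)\ge\widehat F(x,I_u).
\]
Note that $F_\delta(x,t)\ge F_{\delta/2}(x,\widehat u)$ whenever $|t-\widehat u(x)|<\delta/2$. We apply Lemma~\ref{l:shift}(b) and Fatou's lemma, using the lower bound in \eqref{f:bounds}. This gives $r<\delta$ and $X\in\mathcal X$ such that $v:=T_{r,X}u$ satisfies
\begin{equation}\label{f:step1}
\int_\Omega\varphi\,F_\delta(x,v)\,d\sigma\ge\int_\Omega\varphi\,\widehat F(x,I_u)\,d\sigma-\delta .
\end{equation}

\emph{Step 2: insertion of constants.} Enumerate $\Q^m=\{q_j\}$, and consider the open sets $U_j:=\{x\in\Omega':|v(x)-q_j|<\delta\}$. For large $k$ the sets $U_1,\dots,U_k$ cover $K$. The functions
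\[
f_k(x):=\max\{F(x,q_j):\ j\le k,\ x\in U_j\}
\]
are then $\sigma$-integrable on $K$, and they increase to $F_\delta(x,v(x))$. Fix $k$ such that $\int_K\varphi f_k\,d\sigma\ge\int\varphi F_\delta(x,v)\,d\sigma-\delta$. Split $K$ into Borel sets $E_j\subseteq U_j$, $j\le k$, with $f_k=F(\cdot,q_j)$ on $E_j$.

By Lemma~\ref{l:smooth}, $\tau:=|\mu[v]|+\sum_{j\le k}|\mu_{q_j}|$ is a Radon measure. Approximate the sets $E_j$ from inside by compact sets, and take small disjoint neighbourhoods of these. We find $\zeta_j\in C_c^1(U_j;[0,1])$ with disjoint supports, as close as we wish to $\chi_{E_j}$ in $L^1(\tau)$. Since $\varphi\sum_j\chi_{E_j}=\varphi$, we may arrange that, with $\zeta=\sum_j\zeta_j$,
\[
\langle\mu[v],(1-\zeta)\varphi\rangle+\sum_{j\le k}\langle\mu_{q_j},\zeta_j\varphi\rangle\ge\int_K\varphi f_k\,d\sigma-\delta .
\]
Lemma~\ref{l:glue} and \eqref{f:step1} now give $w\in C^1(\Omega;\R^m)$, equal to $v$ outside $\Omega'$, such that
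\begin{equation}\label{f:step2}
|w-v|\le\delta,\qquad\langle\mu[w],\varphi\rangle\ge\int_\Omega\varphi\,\widehat F(x,I_u)\,d\sigma-4\delta .
\end{equation}

\emph{Step 3: conclusion.} Let $v_n,w_n$ be the maps obtained for $\delta=1/n$. Lemma~\ref{l:shift}(a) holds for arbitrary shifts, so $(v_n)\in\Conv$. The differences $w_n-v_n$ vanish outside $\Omega'$ and tend to zero uniformly. Hence $w_n\in W_b^{1,1}$ and $(w_n)\in\Conv$. By \eqref{f:parts} and \eqref{f:step2}, $\limsup_n\F^\varphi(w_n)\le\PP^\varphi(u)$.
\end{proof}

The next theorem shows that the assumption cannot be weakened.

\begin{theorem}[Necessity of (H)]\label{t:nec}
Let $\bb$ be a Carath\'eodory field, and let $\varphi$ be a bounded Borel function with compact support in $\Omega$. If $\Frel(u)>-\infty$ for some $u\in BV_b$, then $\varphi\bb$ satisfies {\rm(H)}.
\end{theorem}

\begin{proof}
We rename $\varphi\bb$ as $\bb$, and write $\F(v)=\int_\Omega\bb(x,v)\cdot\nabla v\,dx$.

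\emph{Step 1: a local lower bound.} We claim that for every $x_0\in\Omega$ and $M>0$ there are a ball $U\Subset\Omega$ centred at $x_0$ and a constant $C$ such that
\begin{equation}\label{f:LB}
\F(w)\ge-C\qquad\forall w\in C_c^1(U;\R^m)\text{ with }|w|\le M .
\end{equation}
Suppose not. Let $v_n=\chi_n\,(u*\rho_{1/n})$, where $\chi_n$ is a smooth cutoff equal to $0$ on $B_{1/n}(x_0)$ and to $1$ outside $B_{2/n}(x_0)$. For large $n$ there is $w_n\in C_c^1(B_{1/n}(x_0);\R^m)$ with $|w_n|\le M$ and $\F(w_n)\le-n-\F(v_n)$. Then
\[
\F(v_n+w_n)=\F(v_n)+\F(w_n)\le-n .
\]
Since $\hh(\{x_0\})=0$, we have $(v_n+w_n)\in\Conv$. This contradicts the assumption.

\emph{Step 2: proof of {\rm(H1)}.} Let $U$ and $M$ be as in \eqref{f:LB}. Let $\alpha\in C^1(\R;\R^m)$ be $1$-periodic with $|\alpha|\le M$, and let $a\in C_c^1(U;[0,1])$ and $\xi\in\R^N$. Apply \eqref{f:LB} to $w(x)=a(x)\alpha(\xi\cdot x+s)$, and average over $s\in[0,1]$. By periodicity,
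\[
C_0+\xi\cdot\int_U\int_0^1\bb(x,a(x)\alpha(s))\,a(x)\alpha'(s)\,ds\,dx\ge-C,
\]
where $C_0$ does not depend on $\xi$. So the double integral vanishes. Letting $a$ increase to the characteristic function of an arbitrary ball in $U$, we get
\[
\int_0^1\bb(x,\alpha(s))\,\alpha'(s)\,ds=0\qquad\text{for a.e.\ }x\in U .
\]
For each integer $M$, countably many such balls $U$ cover $\Omega$. Hence, for a.e.\ $x\in\Omega$, the line integral of $\bb(x,\cdot)$ vanishes around every triangle with rational vertices. By continuity it vanishes around every triangle. Thus $\B(x,t')-\B(x,t)$ is the line integral of $\bb(x,\cdot)$ along $[t,t']$, which proves (H1).

\emph{Step 3: proof of {\rm(H2)}.} Let $U,M,C$ be as in \eqref{f:LB}. Let $|t_j|\le M$, and let $\zeta_j\in C_c^1(U;[0,1])$, $j\le k$, have disjoint supports. Apply Lemma~\ref{l:glue} with $v=0$ and with a test function equal to $1$ on $U$. The resulting map $w$ is admissible in \eqref{f:LB}, and the left-hand side of \eqref{f:glue} equals $-\F(w)$. Since $\mu[0]=0$ and $\delta$ is arbitrary,
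\begin{equation}\label{f:sum}
\sum_{j=1}^k\langle\mu_{t_j},\zeta_j\rangle\le C .
\end{equation}

Given a compact set $K\subset U$, fix $\chi\in C_c^1(U;[0,1])$ with $\chi=1$ on $K$. If $\psi\in C^1_c(U)$ is supported in $K$ and $|\psi|\le1$, then $(\chi\pm\psi)/2$ takes values in $[0,1]$. So \eqref{f:sum} gives $|\langle\mu_t,\psi\rangle|\le2C-\langle\mu_t,\chi\rangle$ for $|t|\le M$. Hence each such $\mu_t$ is a Radon measure in $U$.

Now \eqref{f:sum} extends to characteristic functions of disjoint compact subsets of $U$. By the Hahn decomposition and inner regularity, $\sum_j\mu_{t_j}^+(E_j)\le C$ for all disjoint Borel sets $E_j\subseteq U$. This says that the least upper bound $\bigvee_{|t|\le M}\mu_t^+$ has mass at most $C$ in $U$. Finitely many balls $U$ cover $\spt\varphi$, and $\mu_t$ vanishes outside that set. The sum of the corresponding measures is the required $\sigma_M$.
\end{proof}

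\begin{corollary}\label{c:all}
Let $\bb$ be any Carath\'eodory field.
\begin{itemize}
\item[(a)] For every bounded Borel $\varphi$ with compact support and every $u\in BV_b$,
\[
\Frel(u)=
\begin{cases}
-\displaystyle\int_\Omega\max_{t\in I_u(x)}\widehat F(x,t)\,d\sigma&\text{if $\varphi\bb$ satisfies {\rm(H)}},\\[2mm]
-\infty&\text{otherwise},
\end{cases}
\]
where $\sigma$ and $\widehat F$ are those of the field $\varphi\bb$. In the first case the value is finite.
\item[(b)] The functionals $\Frel$ are finite for all $0\le\varphi\in C_c^1(\Omega)$ if and only if $\bb$ satisfies {\rm(H)}.
\end{itemize}
\end{corollary}

\begin{proof}
For the first case of (a), apply Theorem~\ref{t:relax} to $\varphi\bb$, with a weight equal to $1$ near $\spt\varphi$. The second case is Theorem~\ref{t:nec}. In (b), sufficiency is Theorem~\ref{t:relax}. Conversely, Theorem~\ref{t:nec} gives (H) in every open set $\Omega'\Subset\Omega$, and we add the dominating measures over a locally finite cover.
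\end{proof}

\begin{remark}\label{r:compare}
Assume (b1)--(b4). In \cite[Definition~8.2]{S}, condition (ii) is required only $\sigma$-a.e., and the uniform bound is replaced by $|u_n^\pm|\le g$ with $g$ $\sigma$-integrable. The proof of Theorem~\ref{t:lsc}(a) applies to this larger class, because $\B$ is Lipschitz in $t$ and $\widehat F(x,I_{u_n})\le g$. So both classes give the same relaxation, and Theorem~\ref{t:relax} contains \cite[Theorem~9.1]{S} for $\varphi\ge0$.

That theorem is stated without the sign condition, but its proof uses it. For $\varphi\in C^1_c(\Omega)$ of arbitrary sign we have $\Div(\varphi\B_t)=\varphi F(\cdot,t)\sigma+\B_t\cdot\nabla\varphi\,\LN$. Since $\LN(J_u)=0$, Corollary~\ref{c:all} gives
\[
\Frel(u)=-\int_\Omega\B(x,u)\cdot\nabla\varphi\,dx-\int_\Omega\max_{u^-\le t\le u^+}\big(\varphi(x)F(x,t)\big)\,d\sigma .
\]
\end{remark}

\begin{example}[A one-sided field]\label{e:one}
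Let $\Omega=(0,1)^N$ and $m=1$. For $k\ge2$, let $g_k$ be the $1$-periodic Lipschitz function with $g_k(0)=0$, slope $1$ on $(0,1-\frac1k)$, and slope $1-k$ on $(1-\frac1k,1)$. Take $\psi_{k,1},\dots,\psi_{k,k}\in C_c^\infty((\frac1{k+1},\frac1k);[0,1])$ with disjoint supports and maximum $1$. Take $\eps_k>0$ with $\eps_k|\psi_{k,j}'|\le1/k$ for all $j$, and set
\[
\B(x,t):=\sum_{k\ge2}\sum_{j=1}^k\eps_k\,\psi_{k,j}(t)\,g_k\Big(\frac{x_1}{\eps_k}+\frac jk\Big)e_1 .
\]
The field $\bb=\partial_t\B$ is continuous and satisfies (b1)--(b3). Since $\Div\B_t\le1$, it satisfies (H), and we can take $\sigma=\LN$. For a.e.\ $x$ and every $k$, both slopes occur as $j$ varies. Hence $\widehat F(x,0)=1$ and $\inf_qF(x,q)=-\infty$ a.e. Consequently, for $\varphi\in C_c^1(\Omega)$,
\[
\Frel(0)=-\int_\Omega\varphi\,dx\quad\text{if }\varphi\ge0,\qquad\Frel\equiv-\infty\quad\text{if }\min\varphi<0 .
\]
In particular, the relaxed functional may be finite and yet differ from $\F^\varphi$ at a constant.
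\end{example}

\begin{remark}
Without continuity in $t$, no formula in terms of $\B$ can hold. On a bounded $\Omega$, the field $\bb=-\chi_{\{t=x_1\}}e_1$ has $\B=0$, while $\F^\varphi(v)=-\int\varphi\,dx$ for $v(x)=x_1$.
\end{remark}

\section{The total variation of the pairing}\label{s:tv}

From now on $m=1$, the field $\bb$ satisfies (b1)--(b4), and $\gamma^i_t,\gamma^e_t$ denote the normal traces of $\bb_t$. For $u\in BV_b$ let $E_t=\{u>t\}$. We define
\begin{equation}\label{f:V}
\begin{gathered}
\V(u):=\int_\R\int_{\partial^*E_t}\mathfrak m(\gamma_t^i,\gamma_t^e)\,d\hh\,dt,\\
\mathfrak m(\alpha,\beta):=\min_{0\le\lambda\le1}|\lambda\alpha+(1-\lambda)\beta| .
\end{gathered}
\end{equation}
Measurability of the inner integral will follow from \eqref{f:slice}.

For all but countably many $t$, the set $\{\widetilde u=t\}$ is $\sigma$-negligible. It contains $\partial^*E_t\setminus S_u$, so by \eqref{f:jump} the two traces agree there. Their mean is the density of the diffuse part $(\bb(\cdot,u),Du)^d$ of the pairing \cite[Theorem~6.3]{S}. The coarea formula then gives
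\[
\V(u)=|(\bb(\cdot,u),Du)^d|(\Omega)+\int_{J_u}\int_{u^-}^{u^+}\mathfrak m(\gamma_t^i,\gamma_t^e)\,dt\,d\hh .
\]
For $\bb=\A(x)$, the jump densities of the $\lambda$-pairings are the convex combinations of $\gamma^i$ and $\gamma^e$ \cite[Proposition~4.6]{S}. In this case, therefore,
\begin{equation}\label{f:linear}
\V(u)=|(\A,Du)_V|(\Omega).
\end{equation}

\subsection{A planar counterexample}
Changes of sign are an elementary obstruction to the conjecture. The fields $e_1$ and $\operatorname{sign}(x_1)e_1$ have the same functional $\G_{\bb}$, but different $V$-pairings with $\chi_{\{x_1>0\}}$. One could hope to repair this by using $|\gamma^i_t|$ and $|\gamma^e_t|$ in the jump density. In the following example all these traces vanish.

\begin{proposition}\label{p:counter}
Let $\Omega=(-1,1)^2$ and $u=\chi_{\{x_2>0\}}$. There is a field $\bb$ satisfying {\rm(b1)--(b4)} with $\sigma=0$, such that $\gamma^i_t=\gamma^e_t=0$ on $J_u$ for every $t$, and
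\[
\liminf_{n\to\infty}\G_{\bb}(u_n)\ge\tfrac12\qquad\text{whenever }u_n\in W^{1,1}(\Omega)\text{ and }u_n\to u\text{ in }L^1 .
\]
In particular, all the $\lambda$-pairings of $\bb$ with $u$ vanish, but the relaxation of $\G_{\bb}$ at $u$ is positive.
\end{proposition}

\begin{proof}
Choose $\psi\in C_c^\infty(\{\frac12<|s|<2\})$ with $\sum_{k\in\mathbb Z}\psi(2^ks)^2=1$ for $s\ne0$. Put $\theta_k:=2^kx_1+2\pi4^kt$ and
\[
\Phi(x,t):=\sum_{k\ge0}2^{-k}\psi(2^kx_2)\sin\theta_k,\qquad a(x,t):=\frac12\sum_{k\ge0}\psi(2^kx_2)\cos\theta_k .
\]
At each point at most two indices contribute, and for them $2^k$ is comparable to $1/|x_2|$. Hence $|a|\le1$, and $\Phi(\cdot,t)$ is Lipschitz and vanishes on $\{x_2=0\}$. The field
\[
\bb:=(-\partial_2\Phi,\partial_1\Phi)=\sum_{k\ge0}\big(-\psi'(2^kx_2)\sin\theta_k,\ \psi(2^kx_2)\cos\theta_k\big)
\]
is bounded, continuous in $t$, and divergence-free in $x$. Since $u\,\Phi(\cdot,t)$ is Lipschitz too, $u\bb_t$ is also divergence-free. By \eqref{f:jump} and \eqref{f:prod}, the traces on $J_u$ vanish. So do the pairings, since $\sigma=0$ and $\Div(\B(x,u))=0$.

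We bound $\G_{\bb}$ from below by signed functionals of the field $\boldsymbol c:=a\bb$. Expand $\boldsymbol c$ in sines and cosines of the phases $\theta_j\pm\theta_k$. The terms with zero phase add up to
\[
\frac14\sum_{k\ge0}\psi(2^kx_2)^2\,e_2=\frac14e_2\qquad(0<|x_2|<1).
\]
Every other term is $1$-periodic in $t$, with zero mean and frequency comparable to $x_2^{-2}$. Each derivative in $x$ costs a factor $C/|x_2|$. Therefore
\[
\int_0^t\boldsymbol c(x,s)\,ds=\frac t4e_2+\boldsymbol R(x,t),\qquad|\boldsymbol R|\le Cx_2^2,\quad|\nabla_x\boldsymbol R|\le C|x_2|,
\]
and $\boldsymbol R(\cdot,0)=\boldsymbol R(\cdot,1)=0$. Thus $\boldsymbol c$ satisfies (H). We may use Lebesgue measure as its reference measure, and then $\widehat F$ is the continuous function $\Div_x\boldsymbol R$.

Let $u_n\to u$ in $L^1$. Truncation does not increase $\G_{\bb}$, so we may assume $0\le u_n\le1$. After passing to a subsequence, we may also assume that the lower limit is a limit and that $u_n\to u$ a.e. For $\varphi\in C_c^1(\Omega;[0,1])$, Theorem~\ref{t:lsc}(a),(b), applied to $\boldsymbol c$, gives
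\begin{align*}
\lim_n\G_{\bb}(u_n)&\ge\liminf_n\int_\Omega\varphi\,\boldsymbol c(x,u_n)\cdot\nabla u_n\,dx\\
&\ge-\frac14\int_\Omega u\,\partial_2\varphi\,dx=\frac14\int_{-1}^1\varphi(x_1,0)\,dx_1 .
\end{align*}
It remains to let $\varphi$ increase to $1$.
\end{proof}

Adding inactive variables gives an example in every dimension $N\ge2$.

\subsection{Regularized fields}
We now let the field vary as well, in the spirit of the approximations in \cite[Theorem~1.2]{CF} and \cite[Theorem~5.4]{S}.

\begin{definition}\label{d:reg}
A \emph{regularization} of $\bb$ is a sequence of continuous fields $\bb^n$ on $\Omega\times\R$, smooth in $x$ and bounded by $\|\bb\|_\infty$, with the following property. For every $t$, we have $\bb^n_t\to\bb_t$ in $L^1_{\rm loc}$, and $|\Div\bb^n_t|\,\LN\to|\Div\bb_t|$ locally weakly$^*$ in $\Omega$.
\end{definition}

Ordinary mollifications are an example, but their normal components need not converge strongly on hypersurfaces. We obtain strong convergence by averaging over many dyadic scales. As in the Banach--Saks theorem, the reason is almost orthogonality.

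\begin{lemma}\label{l:strong}
Let $\A\in\DM(\Omega)$, and let $\Gamma\subset\Omega$ be an oriented countably $\hh$-rectifiable set with $\hh(\Gamma)<\infty$. For $x\in\Gamma$ and $|z|\le1$ put
\begin{gather*}
\gamma(x,z):=\Theta(z\cdot\nu(x))\,\gamma^i(x)+\big(1-\Theta(z\cdot\nu(x))\big)\gamma^e(x),\\
d_r(x,z):=(\A*\rho_r)(x+rz)\cdot\nu(x)-\gamma(x,z).
\end{gather*}
Then
\[
\lim_{n\to\infty}\int_\Gamma\ \sup_{|z|\le1}\Big|\frac1n\sum_{k=n+1}^{2n}d_{2^{-k}}(x,z)\Big|\,d\hh(x)=0 .
\]
\end{lemma}

\begin{proof}
The functions $d_r$ are bounded and Lipschitz in $z$, uniformly in $r$ and $x$. Using a finite net of the unit ball, it suffices to treat one fixed $z$, which we drop from the notation. Reversing the orientation changes the sign of $\gamma$ and of $d_r$. Moreover, $\Gamma$ is covered up to a null set by countably many boundaries of $C^1$ open sets $E\Subset\Omega$. So we may assume $\Gamma=\partial E$, with the inward normal. Below, $r$ and $s$ are small.

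Set $\A_s(x):=(\A*\rho_s)(x+sz)$. The adjoint of this operation is $f\mapsto f^s$, where $f^s(y):=(f*\rho_s)(y-sz)$. By \eqref{f:blow},
\[
(\chi_E)^s\to\bar\chi:=\chi_E+(1-\Theta(z\cdot\nu))\chi_{\partial E}\qquad\text{everywhere.}
\]
Hence $\kappa(s):=\int|(\chi_E)^s-\bar\chi|\,d|\Div\A|\to0$. For $g\in C_c^2(\R^N)$, the divergence theorem, \eqref{f:jump} and \eqref{f:GG} give
\begin{align*}
\int_{\partial E}g\,\A_s\cdot\nu\,d\hh&=-\int\A\cdot(\chi_E\nabla g)^s\,dx-\int(g\chi_E)^s\,d\Div\A,\\
\int_{\partial E}g\,\gamma\,d\hh&=-\int\A\cdot\chi_E\nabla g\,dx-\int g\bar\chi\,d\Div\A .
\end{align*}
We subtract, and use the bounds $\|f^s-f\|_{L^1}\le2s|Df|(\R^N)$, with $f=\chi_E\nabla g$, and $|(g\chi_E)^s-g(\chi_E)^s|\le2s\|\nabla g\|_\infty$. This yields
\begin{equation}\label{f:weak}
\Big|\int_{\partial E}g\,d_s\,d\hh\Big|\le Cs\big(\|\nabla g\|_\infty+\|\nabla^2g\|_{L^1}\big)+\|g\|_\infty\,\kappa(s).
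\end{equation}

Given $\delta>0$, choose $\nu',\gamma'$ of class $C_c^\infty$ on $\R^N$ such that
\[
\int_{\partial E}\big(\|\A\|_\infty|\nu'-\nu|+|\gamma'-\gamma|\big)\,d\hh\le\delta .
\]
Let $\zeta_r$ be a smooth cutoff equal to $1$ on $\partial E$, supported within distance $3r$ of $\partial E$, with $|\nabla^j\zeta_r|\le Cr^{-j}$ for $j\le2$. Put $g_r:=\zeta_r(\A_r\cdot\nu'-\gamma')$. Then $\|g_r-d_r\|_{L^1(\partial E)}\le\delta$. Also $|\nabla^jg_r|\le C_\delta r^{-j}$ for $j\le2$, and the support of $g_r$ has volume at most $Cr$. So \eqref{f:weak} gives, for $s\le r$,
\[
\Big|\int_{\partial E}d_r\,d_s\,d\hh\Big|\le C\delta+C_\delta\Big(\frac sr+\kappa(s)\Big),
\]
with $C$ independent of $\delta$. Expanding the square, we find
\[
\int_{\partial E}\Big|\frac1n\sum_{k=n+1}^{2n}d_{2^{-k}}\Big|^2d\hh\le C\delta+C_\delta\Big(\frac3n+\sup_{s\le2^{-n}}\kappa(s)\Big).
\]
Let $n\to\infty$, and then let $\delta\to0$.
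\end{proof}

\begin{theorem}\label{t:gamma}
Let $\bb$ satisfy {\rm(b1)--(b4)}.
\begin{itemize}
\item[(a)] Let $(\bb^n)$ be any regularization of $\bb$. If $u\in BV_b$, $u_n\in W^{1,1}(\Omega)$ and $u_n\to u$ in $L^1$, then $\liminf_n\G_{\bb^n}(u_n)\ge\V(u)$.
\item[(b)] There is a regularization $(\bb^n)$ with the following property. For every $u\in BV_b$ there is a sequence $(u_n)\in\Conv$ of smooth functions, converging strictly to $u$, such that $\G_{\bb^n}(u_n)\to\V(u)$.
\end{itemize}
Thus, for the regularization in {\rm(b)}, the functionals $\G_{\bb^n}$, extended by $+\infty$ outside $W^{1,1}$, $\Gamma$-converge to $\V$ on $BV_b$ in the $L^1$ topology.
\end{theorem}

\begin{proof}
For $v\in W^{1,1}(\Omega)$, the coarea formula gives
\begin{equation}\label{f:coarea}
\G_{\bb^n}(v)=\int_\R|\bb^n_t\cdot D\chi_{\{v>t\}}|(\Omega)\,dt .
\end{equation}

\emph{Proof of {\rm(a)}.} Pass to a subsequence that realizes the lower limit and along which $\chi_{\{u_n>t\}}\to\chi_{E_t}$ in $L^1_{\rm loc}$ for a.e.\ $t$. Fix such a $t$ for which all these sets have finite perimeter. Write $\chi_n=\chi_{\{u_n>t\}}$.

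By Definition~\ref{d:reg}, $(\Div\bb_t^n)^\pm\LN\to(\Div\bb_t)^\pm$ locally weakly$^*$. Hence every cluster point of $\chi_n(\Div\bb^n_t)^\pm\LN$ lies between $0$ and $(\Div\bb_t)^\pm$. So every subsequence has a further subsequence along which
\[
\bb_t^n\cdot D\chi_n=\Div(\chi_n\bb_t^n)-\chi_n\Div\bb_t^n\ \longrightarrow\ \Div(\chi_{E_t}\bb_t)-\lambda\Div\bb_t
\]
in distributions, for some Borel function $0\le\lambda\le1$. By \eqref{f:jump} and \eqref{f:prod}, the limit has density $(1-\lambda)\gamma^i_t+\lambda\gamma_t^e$ on $\partial^*E_t$. Lower semicontinuity of the total variation gives
\[
\liminf_n|\bb_t^n\cdot D\chi_n|(\Omega)\ge\int_{\partial^*E_t}\mathfrak m(\gamma^i_t,\gamma^e_t)\,d\hh .
\]
We conclude by \eqref{f:coarea} and Fatou's lemma.

\emph{Proof of {\rm(b)}. Step 1: the shifts.} Maximize a finite measure equivalent to $\sigma$ over the countably $\hh$-rectifiable Borel sets. This gives such a set $\Sigma$ with $\sigma(\Gamma\setminus\Sigma)=0$ for every other such set $\Gamma$. By \eqref{f:jump},
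\begin{equation}\label{f:off}
\gamma^i_t=\gamma^e_t\qquad\hh\text{-a.e.\ on }\Gamma\setminus\Sigma,\text{ for every }t .
\end{equation}
Orient $\Sigma$ by a Borel normal $\nu$. The traces have jointly Borel versions on $\Sigma\times\R$. Indeed, for a $C^1$ open set $E\Subset\Omega$, the right-hand side of \eqref{f:GG} with $\A=\bb_t$ is a pointwise limit of continuous functions of $t$. The same holds for $\gamma^e_t$, with $\overline E$ in place of $E$. So $t\mapsto\gamma_t^{i,e}$ is weakly, hence strongly, measurable with values in $L^2(\partial E)$.

Choose a Borel function $\lambda\colon\Sigma\times\R\to[0,1]$ with $|\lambda\gamma^i_t+(1-\lambda)\gamma^e_t|=\mathfrak m(\gamma^i_t,\gamma^e_t)$. The measure $(\hh\res\Sigma)\otimes\mathcal L^1$ is equivalent to a finite one. Hence there are $X^j\in C_c^\infty(\Omega\times\R;\R^N)$ with $|X^j|\le1$ such that
\begin{equation}\label{f:Xj}
X^j\to\Theta^{-1}(\lambda)\,\nu\qquad(\hh\res\Sigma)\otimes\mathcal L^1\text{-a.e.}
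\end{equation}

\emph{Step 2: the regularization.} Put $L_j:=\|\nabla_xX^j\|_\infty$ and
\[
\omega_j(r):=\sup\Big\{\int_{B_j}O_s\bb_t\,dx:\ 0<s\le r,\ |t|\le j\Big\}.
\]
By (b1) and (b2), the family $\{\bb_t:|t|\le j\}$ is compact in $L^1_{\rm loc}(\R^N)$. So $\omega_j(r)\to0$ as $r\to0$. Choose $j(n)\to\infty$ so slowly that
\begin{equation}\label{f:slow}
(1+L_{j(n)})\big(2^{-n}+\omega_{j(n)}(2^{-n})\big)\to0,
\end{equation}
and define
\[
\bb^n(x,t):=\frac1n\sum_{k=n+1}^{2n}(\bb_t*\rho_{2^{-k}})\big(x+2^{-k}X^{j(n)}(x,t)\big).
\]
These fields are continuous, smooth in $x$, and bounded by $\|\bb\|_\infty$. By \eqref{f:osc}, $\bb^n_t\to\bb_t$ in $L^1_{\rm loc}$.

Let $Y=X^{j(n)}(\cdot,t)$ and $r\le2^{-n}$. Since $\int\nabla\rho_r=0$, at every $x$ with $B_{2r}(x)\Subset\Omega$ we have
\[
|\Div T_{r,Y}\bb_t|(x)\le(|\Div\bb_t|*\rho_r)(x+rY(x))+CL_{j(n)}\,O_r\bb_t(x).
\]
By \eqref{f:slow}, the last term tends to zero in $L^1_{\rm loc}$, uniformly in $r\le2^{-n}$. Moreover, for large $n$ the maps $x\mapsto x+rY(x)$ are diffeomorphisms, and they converge to the identity in $C^1$ with the same uniformity. A change of variables gives
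\[
\limsup_n\int\varphi\,|\Div\bb_t^n|\,dx\le\int\varphi\,d|\Div\bb_t|\qquad\text{for }0\le\varphi\in C_c(\Omega).
\]
The matching bound for the lower limit holds by lower semicontinuity. So $(\bb^n)$ is a regularization.

\emph{Step 3: convergence on level sets.} Let $u\in BV_b$. For a.e.\ $t$, apply Lemma~\ref{l:strong} with $\A=\bb_t$ and $\Gamma=\partial^*E_t$, and evaluate at $z=X^{j(n)}(x,t)$. The quantity $|\gamma(x,z)|$ does not depend on the orientation. By \eqref{f:off} and \eqref{f:Xj}, it tends to $\mathfrak m(\gamma^i_t,\gamma^e_t)$ a.e.\ on $\partial^*E_t$. Therefore
\begin{equation}\label{f:slice}
|\bb_t^n\cdot D\chi_{E_t}|(\Omega)\to\int_{\partial^*E_t}\mathfrak m(\gamma^i_t,\gamma^e_t)\,d\hh\qquad\text{for a.e.\ }t .
\end{equation}
The left-hand side is at most $\|\bb\|_\infty|D\chi_{E_t}|(\Omega)$, which is integrable in $t$. Hence
\[
\V_n(u):=\int_\R|\bb_t^n\cdot D\chi_{E_t}|(\Omega)\,dt\to\V(u).
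\]

\emph{Step 4: smoothing $u$.} By \cite[Theorem~3.2]{CL}, there are uniformly bounded functions $v_l\in C^\infty(\Omega)\cap W^{1,1}(\Omega)$ that converge to $u$ strictly, and to its precise representative $\hh$-a.e. Thus $(v_l)\in\Conv$. We may assume that $\chi_{\{v_l>t\}}\to\chi_{E_t}$ in $L^1_{\rm loc}$ for a.e.\ $t$.

The perimeters $p_l(t):=|D\chi_{\{v_l>t\}}|(\Omega)$ then satisfy $\liminf_lp_l(t)\ge p(t):=|D\chi_{E_t}|(\Omega)$ a.e., and $\int p_l\,dt\to\int p\,dt$. So $p_l\to p$ in $L^1(\R)$, and a.e.\ along a subsequence. For such $t$ and fixed $n$, Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP} gives
\[
|\bb^n_t\cdot D\chi_{\{v_l>t\}}|(\Omega)\to|\bb^n_t\cdot D\chi_{E_t}|(\Omega).
\]
These quantities are dominated by $\|\bb\|_\infty p_l$. By \eqref{f:coarea}, $\G_{\bb^n}(v_l)\to\V_n(u)$ as $l\to\infty$. It suffices to take $u_n=v_{l(n)}$, with $l(n)\to\infty$ fast enough.
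\end{proof}

A $\Gamma$-limit in a metric space is lower semicontinuous. Together with \eqref{f:linear}, this gives our last statement. For linear pairings, it removes the control of precise values from \cite[Theorem~8.13]{S}.

\begin{corollary}
Under {\rm(b1)--(b4)}, the functional $\V$ is lower semicontinuous on $BV_b$ with respect to $L^1$ convergence. In particular, so is $u\mapsto|(\A,Du)_V|(\Omega)$ for every $\A\in\DM(\Omega)$.
\end{corollary}

\end{document}
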